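\documentclass[acmsmall,nonacm]{acmart}

\newcommand{\Um}{\lambda\mathsf{U}^-}
\newcommand{\Ls}{\lambda{*}}
\newcommand{\defeq}{\triangleq}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Tst}{\mathsf{Test}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\Not}{\mathsf{Not}}
\newcommand{\iter}{\mathsf{iter}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\br}{\mathbf{s}}

\title{Type:Type Is Not Conservative over Algebraic Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

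\begin{abstract}
We prove that a type of all types is incompatible with the usual equational
laws of data. If a base type is given the axioms of groups, of rings, of Boolean
algebras, or of any other congruence $n$-permutable theory, then any two terms
of that type become convertible, through a sequence of well-typed terms. This
happens already in System $\mathrm{U}^-$. Meyer and Reinhold claimed in 1986 that Type:Type
is not conservative over its base types, but their argument needs a fixed-point
combinator, which is still not known to exist. We avoid it by interpreting the
propositions of the Reynolds--Hurkens paradox as equations between programs.
The interpretation solves every equation that satisfies a simple absorption
condition. For idempotent theories our criterion for collapse is exact. We also
obtain a polymorphic fixed-point combinator from nothing more than natural
numbers with an iterator and a terminating definition of addition.
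\end{abstract}

\begin{document}
\maketitle

\section{Introduction}

Reasoning about functional programs rests on the algebraic laws of the data
they manipulate. A language is \emph{conservative} over such laws if it proves
no equation between first-order expressions that the laws do not prove on their
own. Breazu-Tannen and Meyer showed that System~F is conservative over every
algebraic theory~\cite{BM87a,BM87b}. General recursion is not. A fixed point $z$
of the function $x \mapsto x+1$ on the integers gives
\[
  0 \;=\; z - z \;=\; (z+1) - z \;=\; 1 .
\]

The calculus $\Ls$ of dependent functions with a type of all types lies between
these two cases. It has no construct for recursion, yet Girard's
paradox~\cite{Girard72} provides it with diverging terms. Meyer and
Reinhold~\cite{MR86} claimed that Type:Type has three consequences for
programming: normalization fails, equality of terms is undecidable, and the
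language is not conservative over the theory of its base types. Their argument
relied on extracting a fixed-point combinator from the paradox. The extracted
term turned out not to be one~\cite{Howe87,Coquand23}. It is only a
\emph{looping combinator}, the first member of a family with
$L_n\,f = f\,(L_{n+1}\,f)$. This is enough for the first two
claims~\cite{Howe87,Reinhold89}. It cannot be enough for the third, because
adding a looping family to System~F preserves conservativity
(Section~\ref{sec:looping}). Later studies of the paradoxes have produced further
looping combinators but no fixed-point
combinator~\cite{CH94,BC06,GV09,Coquand23}, and we know of no published proof
of the third claim.

We prove that claim, and we do so for $\Um$, a small fragment of $\Ls$ in which
types do not depend on terms. The idea is to use the paradox as a proof
instead of running it as a program. We interpret a proposition as a
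\emph{specification}, which consists of a type of witnesses and an equation that
a witness should satisfy. We interpret falsity as an equation that we wish to
solve. Specifications are built from types and terms of the calculus, so the
paradox can quantify over them. Whether a witness satisfies a specification is a
question about convertibility, so its meaning involves no circularity.

The delicate connective is implication, since ``this equation implies that
one'' must again be an equation. We let the witness carry a context that turns
the first equation into the second. Applying such a witness takes three
consecutive rewriting steps, while a context accounts for only one. The
interpretation is therefore sound when the target equation can \emph{absorb}
an intermediate step. Subtraction makes this possible, and so does a suitably
defined addition.

The paper contains the following results.
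\begin{itemize}
\item Every absorbing equation has a solution in $\Um$
  (Sections~\ref{sec:specs} and~\ref{sec:solve}).
\item Over any congruence $n$-permutable theory, $\Um$ and $\Ls$ identify all
  terms of the base type. Hence they are not conservative, and $\beta$-reduction
  does not preserve the confluence of first-order rewriting on their well-typed
  terms (Section~\ref{sec:collapse}).
\item Among idempotent theories, these are the only ones that collapse
  (Section~\ref{sec:idem}).
\item With natural numbers, an iterator, and addition defined by
  $\Su\,x \oplus y \to \Su\,(y \oplus x)$, the calculus $\Um$ has a polymorphic
  fixed-point combinator (Section~\ref{sec:fix}).
\end{itemize}
We do not decide whether $\Um$ or $\Ls$ has a fixed-point combinator when no
constants are added.

\section{Examples of Absorbing Equations}
\label{sec:examples}

Suppose that we want a term $w$ such that $l\,w$ and $r\,w$ are convertible. We
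are given a candidate $w$ and an arbitrary term $m$, together with two
hypothetical equations
\[
  l\,w = m \qquad\text{and}\qquad m = r\,w .
\]
The equation is absorbing if we can build a new candidate $w'$ whose equation
follows from these two in a \emph{single parallel step}. That is, there must be
a context $C[a,b]$ that yields $l\,w'$ when its holes are filled with the two
left-hand sides, and $r\,w'$ when they are filled with the two right-hand sides.
Both $w'$ and $C$ may mention $w$ and $m$.

\subsection{Subtraction}

Consider the integers with the group laws and the equation $0 = 1$, in which
the unknown does not occur. The hypotheses are $0 = m$ and $m = 1$. For
$C[a,b] \defeq (a - m) + b$ we have
\[
  C[0,m] = (0-m)+m = 0 \qquad\text{and}\qquad C[m,1] = (m-m)+1 = 1 .
\]
The equation is absorbing. Theorem~\ref{thm:main} will give it a solution, so
$0$ and $1$ are convertible.

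\subsection{Addition}
\label{sec:addition}

Consider next the equation $w = \Su\,w$ on natural numbers, where addition is
defined by
\[
  0 \oplus y \to y \qquad\qquad \Su\,x \oplus y \to \Su\,(y \oplus x).
\]
The hypotheses are $w = m$ and $m = \Su\,w$. We take $w' \defeq m \oplus w$ and
$C[a,b] \defeq b \oplus a$. Then
\[
  C[w,m] = m \oplus w = w' \qquad\text{and}\qquad
  C[m,\Su\,w] = \Su\,w \oplus m = \Su\,(m \oplus w) = \Su\,w' .
\]
This equation is absorbing as well, so some term is convertible with its own
successor.

\subsection{Looping Combinators Do Not Suffice}
\label{sec:looping}

Extend System~F with an algebraic theory and with constants $L_0,L_1,\dots$
such that $L_n\,\alpha\,f = f\,(L_{n+1}\,\alpha\,f)$. A derivation mentions only
finitely many of these constants, say those up to $L_N$. We can replay it in
System~F by treating $L_N$ as a variable and reading the equations for $n<N$ as
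definitions. System~F is conservative also in the presence of variables of
arbitrary types~\cite{BM87b,BG94}, so no new algebraic equation follows. A proof
of non-conservativity must use more of the paradox than its looping behavior.

\section{Syntax and Conversion}
\label{sec:syntax}

\begin{figure}[htb]
\[
\begin{array}{lrcl}
\text{kinds} & K &::=& * \mid \kappa \mid K \to K \mid \Pi\kappa{:}\square.\,K\\
\text{constructors} & c &::=& \alpha \mid c \to c \mid \Pi\alpha{:}K.\,c \mid
   \lambda\alpha{:}K.\,c \mid c\,c \mid \lambda\kappa{:}\square.\,c \mid c\,K\\
\text{terms} & t &::=& x \mid \lambda x{:}c.\,t \mid t\,t \mid
   \lambda\alpha{:}K.\,t \mid t\,c
\end{array}
\]
\caption{The three layers of $\Um$. A \emph{type} is a constructor of kind $*$.}
\label{fig:syntax}
\end{figure}

The calculus $\Um$ is the pure type system~\cite{Barendregt92} with axioms
$* : \square$ and $\square : \triangle$ and with the product rules $(*,*)$,
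$(\square,*)$, $(\square,\square)$ and $(\triangle,\square)$.
Figure~\ref{fig:syntax} shows its syntax. It extends $\mathrm{F}_\omega$ with
polymorphic kinds. Constructors never contain terms, and terms cannot abstract
over kinds. We omit annotations that are clear from the types, and we use the
usual encodings of products $A \times B$, tuples $\pr{a,b}$ and projections
$\pi_i$. We need only the law $\pi_i\pr{a_1,a_2} =_\beta a_i$, and we never use
$\eta$.

We extend the calculus with base types, term constants, and a set $E$ of
equations between terms of equal types. \emph{Conversion}, written
$u \equiv v$, is the least congruence on well-typed terms that contains
$\beta$-conversion and the well-typed instances of $E$. Thus every intermediate
term of a conversion is well typed. This matters, since untyped terms include
fixed-point combinators.

An \emph{algebraic theory} has one base type $\iota$, constants of types
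$\iota \to \dots \to \iota$, and equations between first-order expressions. The
calculus is \emph{conservative} over $E$ if convertible first-order expressions
are always provably equal in $E$ by equational logic. It \emph{collapses} $E$ if
$x \equiv y$ for two distinct variables $x,y : \iota$.

Mapping all sorts to $*$ sends typings and conversions of $\Um$ to those of
$\Ls$. Every conversion that we derive therefore holds in $\Ls$, and likewise in
Girard's System~U.

\section{Links, Specifications and Validity}
\label{sec:specs}

\subsection{Links}

Let $\Sigma = (a_1,b_1),\dots,(a_n,b_n)$ be a list of pairs of terms, where
$a_i$ and $b_i$ have the same type. We think of these pairs as hypothetical
equations. There is a \emph{link} from $u$ to $v$, written $u \link_\Sigma v$,
if some term $D$ satisfies
\[
  D\,a_1 \cdots a_n \equiv u \qquad\text{and}\qquad D\,b_1 \cdots b_n \equiv v .
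\]
Links are invariant under conversion of $u$ and $v$. In general they are neither
symmetric nor transitive.

\begin{lemma}
\label{lem:links}
We have $u \link_\Sigma u$ and $a_i \link_\Sigma b_i$. If
$u_j \link_\Sigma v_j$ for $1 \le j \le k$, then
$F\,u_1 \cdots u_k \link_\Sigma F\,v_1 \cdots v_k$ for every term $F$ of a
suitable type. If $\Sigma$ is empty, then $u \link_\Sigma v$ means $u \equiv v$.
\end{lemma}
\begin{proof}
For the first sentence, take a constant function and a projection. For the
second, take $\lambda\vec s.\,F\,(D_1\,\vec s) \cdots (D_k\,\vec s)$, where $D_j$
gives the $j$th link. The third holds by definition.
\end{proof}

An \emph{equation} consists of types $W$ and $A$ and terms $l,r : W \to A$, in
some context $\Gamma$. A \emph{solution} is a term $w : W$ in $\Gamma$ with
$l\,w \equiv r\,w$.

\begin{definition}
\label{def:absorbing}
The equation is \emph{absorbing} if, for fresh variables $w : W$ and $m : A$ and
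for $\Sigma = (l\,w,m),(m,r\,w)$, there is a term $w' : W$ with
$l\,w' \link_\Sigma r\,w'$.
\end{definition}

Abstracting over $w$ and $m$, this says that there are terms $t$ and $C$ in
$\Gamma$ such that
\begin{equation}
\label{eq:absorb}
  C\,w\,m\,(l\,w)\,m \equiv l\,(t\,w\,m) \qquad\text{and}\qquad
  C\,w\,m\,m\,(r\,w) \equiv r\,(t\,w\,m)
\end{equation}
for all terms $w$ and $m$, in any extension of $\Gamma$. We fix an absorbing
equation until the end of Section~\ref{sec:solve}. The next lemma is the only
place where we use~\eqref{eq:absorb}.

\begin{lemma}
\label{lem:absorb}
For any $\Sigma$, if
$l\,w \equiv u_0 \link_\Sigma u_1 \link_\Sigma \dots \link_\Sigma u_k \equiv r\,w$
with $k \ge 1$, then there is a term $w'$ with $l\,w' \link_\Sigma r\,w'$.
\end{lemma}
\begin{proof}
We use induction on $k$, and the case $k=1$ is trivial. For $k \ge 2$, let
$w_1 \defeq t\,w\,u_1$ and $F \defeq C\,w\,u_1$. By~\eqref{eq:absorb} and
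Lemma~\ref{lem:links},
\[
  l\,w_1 \equiv F\,u_0\,u_1 \link_\Sigma F\,u_1\,u_2 \link_\Sigma F\,u_1\,u_3
  \link_\Sigma \dots \link_\Sigma F\,u_1\,u_k \equiv r\,w_1 .
\]
This chain has $k-1$ links.
\end{proof}

\subsection{Specifications}

A \emph{shape} is a constructor of kind $P \defeq (* \to * \to *) \to *$, which
encodes pairs of types. We write $[X,Y] \defeq \lambda s.\,s\,X\,Y$, and for a
shape $c$ we put
\[
  \wit\,c \defeq c\,(\lambda\alpha\,\alpha'.\,\alpha), \qquad
  \obs\,c \defeq c\,(\lambda\alpha\,\alpha'.\,\alpha'), \qquad
  \Tst\,c \defeq (\wit\,c \to \obs\,c) \times (\wit\,c \to \obs\,c).
\]
A \emph{specification} $\varphi$ is a pair $(c,e)$ of a shape $c$ and a term
$e : \Tst\,c$. The two components live in different layers, so this pair is
notation of the metalanguage. We write $\wit\,\varphi$ and $\obs\,\varphi$ for
the two types of $c$, and $\varphi_L \defeq \pi_1 e$ and
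$\varphi_R \defeq \pi_2 e$ for the two sides of the test.

\begin{definition}
A term $k : \wit\,\varphi$ is \emph{$\Sigma$-valid} for $\varphi$ if
$\varphi_L\,k \link_\Sigma \varphi_R\,k$. It is \emph{valid} if this holds for
the empty list, that is, if $\varphi_L\,k \equiv \varphi_R\,k$.
\end{definition}

We identify specifications whose components are $\beta$-convertible, which does
not affect validity. The role of falsity is played by
$\bot \defeq ([W,A],\pr{l,r})$. Its valid terms are the solutions of our
equation.

\subsection{A Universe for the Paradox}

\begin{figure}[htb]
\small
\begin{align*}
T\,K &\defeq (K \to P) \to P\\
V &\defeq \Pi\kappa{:}\square.\,(T\,\kappa \to \kappa) \to \kappa\\
\intro\,u &\defeq \lambda\kappa\,a.\;a\,(\lambda p.\,u\,(\lambda x.\,p\,(x\,\kappa\,a)))
  &&: V\\
\match\,x &\defeq x\,(T\,V)\,(\lambda v\,p.\;v\,(\lambda u.\,p\,(\intro\,u)))
  &&: T\,V\\
\delta\,x &\defeq \intro\,(\match\,x), \qquad
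  p \circ \delta \defeq \lambda x.\,p\,(\delta\,x)\\[1.5ex]
\Pred_Q\,p &\defeq \Pi x{:}V.\;Q\,x \to \Tst\,(p\,x)\\
\Fam_Q\,u &\defeq \Pi p{:}V \to P.\;\Pred_Q\,p \to \Tst\,(u\,p)\\
G\,x &\defeq \Pi Q{:}V \to *.\;
  (\Pi u{:}T\,V.\;\Fam_Q\,u \to Q\,(\intro\,u)) \to Q\,x\\
Q_0\,x &\defeq \Fam_G\,(\match\,x)\\[1.5ex]
\intro^\bullet\,u\,u^\bullet &\defeq \lambda Q\,a.\;
  a\,u\,(\lambda p\,j.\;u^\bullet\,p\,(\lambda x\,x^\bullet.\,j\,x\,(x^\bullet\,Q\,a)))
  &&: G\,(\intro\,u)\\
a_0\,u\,v &\defeq \lambda p\,p^\bullet.\;v\,(p\circ\delta)\,
  (\lambda x\,y.\;p^\bullet\,(\delta\,x)\,(\intro^\bullet\,(\match\,x)\,y))
  &&: Q_0\,(\intro\,u)\\
\match^\bullet\,x\,x^\bullet &\defeq x^\bullet\,Q_0\,a_0
  &&: \Fam_G\,(\match\,x)
\end{align*}
\caption{The universe (top), the types that attach tests to it (middle), and the
corresponding terms (bottom). The parameters are $x : V$, $u : T\,V$,
$Q : V \to *$, $x^\bullet : G\,x$, $u^\bullet : \Fam_G\,u$ and
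$v : \Fam_{Q_0}\,u$.}
\label{fig:universe}
\end{figure}

The paradox needs a universe whose elements are sets of predicates on that same
universe. The top of Figure~\ref{fig:universe} gives Reynolds' encoding of one,
as presented by Coquand~\cite{Coquand23}, with shapes in place of propositions.
The rest of the figure repeats the construction one layer down, so that every
shape comes with a test. We work with three sorts of \emph{objects}, each of
which pairs a constructor with a term:
\[
\begin{array}{lll}
\text{a \emph{point} } \bx = (x,x^\bullet) & x : V & x^\bullet : G\,x,\\
\text{a \emph{predicate} } \bp = (p,p^\bullet) & p : V \to P & p^\bullet : \Pred_G\,p,\\
\text{a \emph{family} } \bu = (u,u^\bullet) & u : T\,V & u^\bullet : \Fam_G\,u.
\end{array}
\]
The applications $\bp\,\bx \defeq (p\,x,\;p^\bullet\,x\,x^\bullet)$ and
$\bu\,\bp \defeq (u\,p,\;u^\bullet\,p\,p^\bullet)$ are specifications.
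Conversely, let $\bz = (z,z^\bullet)$ be a pair of variables standing for a
point or a predicate, and let $\varphi = (c,e)$ depend on $\bz$. Then
$\lambda\bz.\,\varphi \defeq (\lambda z.\,c,\;\lambda z\,z^\bullet.\,e)$ is a
predicate or a family, respectively. This is well formed because the constructor
$c$ cannot mention the term variable $z^\bullet$. These abstractions and
applications satisfy the $\beta$-law componentwise. We also define
\begin{align*}
\intro\,\bu &\defeq (\intro\,u,\;\intro^\bullet\,u\,u^\bullet), &
\delta\,\bx &\defeq \intro\,(\match\,\bx),\\
\match\,\bx &\defeq (\match\,x,\;\match^\bullet\,x\,x^\bullet), &
\bp\circ\delta &\defeq \lambda\bx.\;\bp\,(\delta\,\bx).
\end{align*}
Inside terms and types, $\lambda\bz$ and $\Pi\bz$ bind both $z$ and $z^\bullet$,
and applying a term to an object means applying it to both components.

The following lemma is a direct computation, given in
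Appendix~\ref{app:unfold}.

\begin{lemma}
\label{lem:unfold}
The definitions of Figure~\ref{fig:universe} are well typed in $\Um$. For all
objects $\bu$, $\bp$ and $\bx$,
\[
  \match\,(\intro\,\bu)\,\bp =_\beta \bu\,(\bp\circ\delta)
  \qquad\text{and}\qquad
  \match\,(\delta\,\bx)\,\bp =_\beta \match\,\bx\,(\bp\circ\delta).
\]
\end{lemma}

\section{Solving Absorbing Equations}
\label{sec:solve}

This section proves our main result. It holds for every set $E$ of additional
equations, including the empty one.

\begin{theorem}[Solvability]
\label{thm:main}
Every absorbing equation of $\Um$ has a solution.
\end{theorem}

We first interpret the one connective that the paradox needs. We then establish
three rules for it and replay the paradox with these rules.

\subsection{The Connective}

\begin{figure}[htb]
\begin{align*}
\wit\,\chi &\defeq \Pi\bz.\;\wit\,\varphi \to \wit\,\psi \to
   W \times (\obs\,\varphi \to \obs\,\psi \to A)\\
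\obs\,\chi &\defeq \Pi\bz.\;\wit\,\varphi \to \wit\,\psi \to A \times A\\
\chi_L\,k &\defeq \lambda\bz\,h\,h'.\;
   \pr{\,l\,(\pi_1(k\,\bz\,h\,h')),\;\;
       \pi_2(k\,\bz\,h\,h')\,(\varphi_R\,h)\,(\psi_R\,h')\,}\\
\chi_R\,k &\defeq \lambda\bz\,h\,h'.\;
   \pr{\,\pi_2(k\,\bz\,h\,h')\,(\varphi_L\,h)\,(\psi_L\,h'),\;\;
       r\,(\pi_1(k\,\bz\,h\,h'))\,}
\end{align*}
\caption{The specification $\chi = \Not\,\bz.\,(\varphi,\psi)$, given by its two
types and the two sides of its test.}
\label{fig:not}
\end{figure}

Let $\varphi$ and $\psi$ be specifications that may depend on a variable point
or predicate $\bz$. Figure~\ref{fig:not} defines a specification
$\Not\,\bz.\,(\varphi,\psi)$, which interprets the formula
$\forall z.\;\varphi \to \psi \to \bot$. Given witnesses $h$ and $h'$ for the two
premises, a witness for this specification returns a candidate solution $w$ and
a certificate $D$. The test consists of the two equations
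\[
  l\,w = D\,(\varphi_L\,h)\,(\psi_L\,h') \qquad\text{and}\qquad
  D\,(\varphi_R\,h)\,(\psi_R\,h') = r\,w .
\]
They are required for all $h$ and $h'$, whether valid or not. This is why the
implication can be expressed as an unconditional equation.

\subsection{Rules for Validity}

In the next three lemmas, $\chi \defeq \Not\,\bz.\,(\varphi,\psi)$, and $\br$ is
an object of the same sort as $\bz$.

\begin{lemma}[Introduction]
\label{lem:intro}
Let $\bz$, $h : \wit\,\varphi$ and $h' : \wit\,\psi$ be fresh variables, and let
\[
  \Sigma = (\varphi_L\,h,\varphi_R\,h),\;(\psi_L\,h',\psi_R\,h').
\]
Then $h$ and $h'$ are $\Sigma$-valid for $\varphi$ and $\psi$. If some term is
$\Sigma$-valid for $\bot$, then some term in which these variables are not free
is valid for $\chi$.
\end{lemma}
\begin{proof}
The first claim is part of Lemma~\ref{lem:links}. For the second, we are given
$w$ and $D$ such that $D\,(\varphi_L\,h)\,(\psi_L\,h') \equiv l\,w$ and
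$D\,(\varphi_R\,h)\,(\psi_R\,h') \equiv r\,w$. Let
$k \defeq \lambda\bz\,h\,h'.\,\pr{w,D}$. Both $\chi_L\,k$ and $\chi_R\,k$ are
convertible with $\lambda\bz\,h\,h'.\,\pr{l\,w,\,r\,w}$.
\end{proof}

\begin{lemma}[Elimination]
\label{lem:elim}
Let $\Sigma$ be arbitrary, and put $\varphi' \defeq \varphi[\br/\bz]$ and
$\psi' \defeq \psi[\br/\bz]$. If $k$, $g$ and $g'$ are $\Sigma$-valid for $\chi$,
$\varphi'$ and $\psi'$, respectively, then some term is $\Sigma$-valid for
$\bot$.
\end{lemma}
\begin{proof}
Define
\begin{align*}
  w &\defeq \pi_1(k\,\br\,g\,g'), &
  m_1 &\defeq D\,(\varphi'_L\,g)\,(\psi'_L\,g'),\\
  D &\defeq \pi_2(k\,\br\,g\,g'), &
  m_2 &\defeq D\,(\varphi'_R\,g)\,(\psi'_R\,g').
\end{align*}
By Figure~\ref{fig:not}, we have $\chi_L\,k\,\br\,g\,g' \equiv \pr{l\,w,m_2}$ and
$\chi_R\,k\,\br\,g\,g' \equiv \pr{m_1,r\,w}$. We apply the functions
$\lambda e.\,\pi_i(e\,\br\,g\,g')$, for $i=1,2$, to the link
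$\chi_L\,k \link_\Sigma \chi_R\,k$. By Lemma~\ref{lem:links} this gives
$l\,w \link_\Sigma m_1$ and $m_2 \link_\Sigma r\,w$. Applying $D$ to the links
for $g$ and $g'$ gives $m_1 \link_\Sigma m_2$. Thus
$l\,w \link_\Sigma m_1 \link_\Sigma m_2 \link_\Sigma r\,w$, and
Lemma~\ref{lem:absorb} concludes the proof.
\end{proof}

\begin{lemma}[Reindexing]
\label{lem:reindex}
Suppose that $\bz$ may occur in $\br$ but is not free in $k$ or $\Sigma$. If $k$
is $\Sigma$-valid for $\chi$, then $\lambda\bz.\,k\,\br$ is $\Sigma$-valid for
$\chi' \defeq \Not\,\bz.\,(\varphi[\br/\bz],\psi[\br/\bz])$.
\end{lemma}
\begin{proof}
Let $F \defeq \lambda e.\,\lambda\bz.\,e\,\br$, of type
$\obs\,\chi \to \obs\,\chi'$. Unfolding Figure~\ref{fig:not} shows that
$F\,(\chi_L\,k) \equiv \chi'_L\,(\lambda\bz.\,k\,\br)$, and the same holds with
$R$ in place of $L$. Now apply Lemma~\ref{lem:links}.
\end{proof}

\subsection{Replaying the Paradox}

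We follow Coquand's variant~\cite{Coquand23} of Hurkens'
paradox~\cite{Hurkens95}. Define a family, a predicate and a point by
\[
  \bU \defeq \lambda\bp.\;\Not\,\bx.\,(\bp\,\bx,\;\match\,\bx\,\bp), \qquad
  \bq \defeq \lambda\bx.\;\Not\,\bp.\,(\bp\,(\delta\,\bx),\;\match\,\bx\,\bp), \qquad
  \bo \defeq \intro\,\bU .
\]

\begin{lemma}
\label{lem:shift}
The following hold for all $\Sigma$, all predicates $\bp$ and all points $\bx$.
\begin{enumerate}
\item[(a)] If $\bU\,\bp$ has a $\Sigma$-valid term, then so does
  $\match\,\bo\,\bp$, which equals $\bU\,(\bp\circ\delta)$.
\item[(b)] If $\bq\,\bx$ has a $\Sigma$-valid term, then so does
  $\bq\,(\delta\,\bx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:unfold} gives $\match\,\bo\,\bp =_\beta \bU\,(\bp\circ\delta)$,
and also
\begin{align*}
  \bU\,(\bp\circ\delta) &=_\beta
    \Not\,\bx'.\,\big(\bp\,(\delta\,\bx'),\;\match\,(\delta\,\bx')\,\bp\big),\\
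  \bq\,(\delta\,\bx) &=_\beta
    \Not\,\bp'.\,\big((\bp'\circ\delta)\,(\delta\,\bx),\;
    \match\,\bx\,(\bp'\circ\delta)\big).
\end{align*}
The first is $\bU\,\bp$ reindexed by $\delta\,\bx'$. The second is $\bq\,\bx$
reindexed by $\bp'\circ\delta$. Both claims follow from
Lemma~\ref{lem:reindex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof has three steps.

\emph{Step 1: $\bU\,\bq$ has a valid term.} This specification is
$\Not\,\bx.\,(\bq\,\bx,\;\match\,\bx\,\bq)$. Take $\bx$, $h$, $h'$ and $\Sigma$
as in Lemma~\ref{lem:intro}. Then $h'$ is $\Sigma$-valid for $\match\,\bx\,\bq$,
and $h$ is $\Sigma$-valid for
\[
  \bq\,\bx = \Not\,\bp.\,(\bp\,(\delta\,\bx),\;\match\,\bx\,\bp).
\]
We apply Lemma~\ref{lem:elim} to $h$ at the predicate $\bq$. The first premise,
$\bq\,(\delta\,\bx)$, has a $\Sigma$-valid term by Lemma~\ref{lem:shift}(b). The
second premise, $\match\,\bx\,\bq$, has $h'$. We obtain a $\Sigma$-valid term for
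$\bot$, and Lemma~\ref{lem:intro} applies.

\emph{Step 2: $\bq\,\bo$ has a valid term.} This specification is
$\Not\,\bp.\,(\bp\,(\delta\,\bo),\;\match\,\bo\,\bp)$. Take $\bp$, $h$, $h'$ and
$\Sigma$ as in Lemma~\ref{lem:intro}. Then $h$ is $\Sigma$-valid for
$\bp\,(\delta\,\bo)$, and $h'$ is $\Sigma$-valid for
\[
  \match\,\bo\,\bp = \bU\,(\bp\circ\delta) =
  \Not\,\bx.\,\big(\bp\,(\delta\,\bx),\;\match\,\bx\,(\bp\circ\delta)\big).
\]
We apply Lemma~\ref{lem:elim} to $h'$ at the point $\bo$. The first premise,
$\bp\,(\delta\,\bo)$, has $h$. The second premise,
$\match\,\bo\,(\bp\circ\delta)$, has a $\Sigma$-valid term by
Lemma~\ref{lem:shift}(a) for the predicate $\bp\circ\delta$. Again
Lemma~\ref{lem:intro} applies.

\emph{Step 3: $\bot$ has a valid term.} Let $\Sigma$ be empty. We apply
Lemma~\ref{lem:elim} to the term of Step~1 at the point $\bo$. The first premise,
$\bq\,\bo$, has a valid term by Step~2. The second premise, $\match\,\bo\,\bq$,
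has one by Step~1 and Lemma~\ref{lem:shift}(a). The result is a term $w$ in the
context $\Gamma$ with $l\,w \equiv r\,w$.
\end{proof}

The proof never evaluates $w$, which need not have a normal form. The conversion
between $l\,w$ and $r\,w$ is nevertheless finite, since it is assembled from a
fixed number of uses of the lemmas above.

\section{Consequences for Data Types}

\subsection{Collapse of Permutable Theories}
\label{sec:collapse}

An algebraic theory is \emph{$n$-permutable}, for $n \ge 2$, if it has ternary
terms $p_1,\dots,p_{n-1}$ for which it proves
\[
  p_1(x,y,y) = x, \qquad p_{i}(x,x,y) = p_{i+1}(x,y,y) \;\;(1 \le i < n-1),
  \qquad p_{n-1}(x,x,y) = y .
\]
The name refers to an equivalent condition on congruences, due to Hagemann and
Mitschke~\cite{HM73}. For $n=2$ the single term is a \emph{Mal'cev term}. Groups
have the Mal'cev term $x y^{-1} z$, and so rings, modules and Boolean algebras
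have one too. The natural numbers with addition and truncated subtraction have
the Mal'cev term $(x+z)-y$.

\begin{theorem}[Collapse]
\label{thm:collapse}
If $E$ is $n$-permutable for some $n$, then $\Um$ and $\Ls$ collapse $E$.
\end{theorem}
\begin{proof}
We first show that a chain $a_0 \link_\Sigma \dots \link_\Sigma a_n$ of $n$ links
at type $\iota$ can be replaced by a chain of $n-1$ links with the same ends.
This is the usual argument for compatible reflexive relations. Put
$b_0 \defeq a_0$ and $b_i \defeq p_i(a_i,a_i,a_{i+1})$ for $1 \le i \le n-1$. The
identities and Lemma~\ref{lem:links} give
\[
  b_{i-1} \equiv p_i(a_{i-1},a_i,a_i) \link_\Sigma p_i(a_i,a_i,a_{i+1}) = b_i
  \qquad\text{and}\qquad b_{n-1} \equiv a_n .
\]

Now let $k \defeq n-1$, and let $x,y : \iota$ be variables. Take both $W$ and $A$
to be the type of $k$-tuples over $\iota$, and write $w_i$ for $\pi_i\,w$.
Consider the equation
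\[
  l\,w \defeq \pr{x,w_1,\dots,w_{k-1}}, \qquad
  r\,w \defeq \pr{w_1,\dots,w_{k-1},y}.
\]
For $\Sigma = (l\,w,m),(m,r\,w)$, projecting the two hypotheses gives a chain
\[
  x \link_\Sigma m_1 \link_\Sigma w_1 \link_\Sigma m_2 \link_\Sigma \dots
  \link_\Sigma w_{k-1} \link_\Sigma m_k \link_\Sigma y
\]
of $2k$ links. By repeated shortening we obtain a chain
$x \equiv c_0 \link_\Sigma \dots \link_\Sigma c_k \equiv y$ of $k$ links. For
$w' \defeq \pr{c_1,\dots,c_k}$, tupling these links gives
$l\,w' \link_\Sigma r\,w'$. The equation is therefore absorbing, and
Theorem~\ref{thm:main} provides a solution $w$. Projecting $l\,w \equiv r\,w$
yields $x \equiv w_1 \equiv \dots \equiv w_{k-1} \equiv y$.
\end{proof}

Each theory listed above has a model with more than one element, so it does not
prove $x=y$. This establishes the claim of Meyer and Reinhold.

\begin{corollary}
Neither $\Um$ nor $\Ls$ is conservative over the theory of groups, of rings, of
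Boolean algebras, or of addition and truncated subtraction of natural numbers.
\end{corollary}

In System~F, the union of $\beta$ with a confluent first-order rewrite system is
confluent~\cite{BG94}. Well-typedness gives no such guarantee in $\Um$.

\begin{corollary}
The rules $\mu\,x\,y\,y \to x$ and $\mu\,x\,x\,y \to y$ form a terminating and
confluent first-order system. Its union with $\beta$ is not confluent on the
well-typed terms of $\Um$ or $\Ls$.
\end{corollary}
\begin{proof}
The rules decrease size, and their only critical pair, from $\mu\,x\,x\,x$, is
trivial. They make $\mu$ a Mal'cev term. By Theorem~\ref{thm:collapse}, two
distinct variables are convertible through well-typed terms, and both are
normal forms.
\end{proof}

\subsection{Idempotent Theories}
\label{sec:idem}

A theory is \emph{idempotent} if it proves $f(x,\dots,x) = x$ for each of its
operations. For such theories Theorem~\ref{thm:collapse} is optimal, and
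Type:Type causes a collapse exactly when general recursion does.

\begin{theorem}
\label{thm:idem}
For an idempotent theory $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is $n$-permutable for some $n$;
\item $\Um$ collapses $E$;
\item $\Ls$ collapses $E$;
\item $\Ls$, extended with a constant $Y$ and the equation
  $Y\,\alpha\,f = f\,(Y\,\alpha\,f)$, collapses $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:collapse} shows that (1) implies (2), and clearly (2) implies
(3) and (3) implies (4). Suppose that (1) fails. Valeriote and
Willard~\cite{VW14} proved that an idempotent theory that is not $n$-permutable
for any $n$ is interpretable in distributive lattices. This means that we can
assign a lattice term to each operation so that the equations of $E$ hold in
every distributive lattice.

The graph model $\mathcal{P}\omega$ of the untyped
$\lambda$-calculus~\cite{Scott76} is a distributive lattice. Its union and
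intersection are continuous, and every continuous function is represented by an
element. We interpret each operation of $E$ by an element that represents its
lattice term. We interpret an expression of $\Ls$ by dropping the annotations of
abstractions, replacing sorts and products by a fixed closed term, and reading
$Y$ as $\lambda\alpha.\,\mathsf{Y}$ for Curry's combinator $\mathsf{Y}$. This
erasure commutes with substitution, so convertible expressions have equal values
in every environment. Two distinct variables do not, and hence (4) fails.
\end{proof}

For example, lattices and semilattices do not collapse. Extending the
classification to all theories would bear on the fixed-point problem itself.
The theory with just the axioms $x - x = 0$ and $\Su\,x - x = 1$ proves $0=1$ as
soon as $\Su$ has a fixed point. A proof of conservativity for this theory would
thus show that the pure calculus has no fixed-point combinator.

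\subsection{A Fixed-Point Combinator}
\label{sec:fix}

Theorem~\ref{thm:main} is also informative when nothing collapses. Add to $\Um$
a base type $\iota$ with constants $0$, $\Su$ and $\oplus$, an iterator
$\iter : \Pi\alpha{:}{*}.\;\alpha \to (\alpha\to\alpha) \to \iota \to \alpha$, and
the rules
\begin{align*}
  0 \oplus y &\to y, & \iter\,\alpha\,z\,f\,0 &\to z,\\
  \Su\,x \oplus y &\to \Su\,(y \oplus x), &
  \iter\,\alpha\,z\,f\,(\Su\,x) &\to f\,(\iter\,\alpha\,z\,f\,x).
\end{align*}
The rules are left-linear and do not overlap. Their union with $\beta$ is
therefore confluent~\cite{Klop80}, and distinct numerals remain inconvertible.
Each recursive call decreases the total size of the numerical arguments. There
is no dependent elimination, no elimination into types, and no equality type.

\begin{theorem}
\label{thm:fix}
In this calculus there is a closed term
$Y : \Pi\alpha{:}{*}.\,(\alpha\to\alpha)\to\alpha$ such that
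$Y\,\alpha\,f \equiv f\,(Y\,\alpha\,f)$ for variables $\alpha$ and $f$.
\end{theorem}
\begin{proof}
By Section~\ref{sec:addition}, the equation with $W = A = \iota$,
$l\,w = w$ and $r\,w = \Su\,w$ is absorbing. Theorem~\ref{thm:main} gives a
closed term $\infty$ with $\infty \equiv \Su\,\infty$. Let
$\Omega : \Pi\alpha{:}{*}.\,\alpha$ be a closed term of $\Um$, such as
Hurkens' paradox~\cite{Hurkens95}. For
$Y \defeq \lambda\alpha\,f.\;\iter\,\alpha\,(\Omega\,\alpha)\,f\,\infty$ we have
\[
  Y\,\alpha\,f \equiv \iter\,\alpha\,(\Omega\,\alpha)\,f\,(\Su\,\infty)
  \equiv f\,(\iter\,\alpha\,(\Omega\,\alpha)\,f\,\infty)
  \equiv f\,(Y\,\alpha\,f). \qedhere
\]
\end{proof}

\section{Related Work}

The computational behavior of Girard's paradox was studied by
Coquand~\cite{Coquand86}, Howe~\cite{Howe87} and Reinhold~\cite{Reinhold89}.
Coquand and Herbelin~\cite{CH94} obtain looping combinators from inconsistency
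in a large class of pure type systems by an $A$-translation. Our construction
also replaces falsity by a chosen goal, but our goal is an equation and not just
a type. Barthe and Coquand~\cite{BC06} show that a looping combinator becomes a
fixed-point combinator when the annotations of abstractions are erased. Geuvers
and Verkoelen~\cite{GV09} analyze Hurkens' combinator and show that the
combinators of Church and Turing are not typable in $\Um$. We keep all
annotations. The logical outline of Section~\ref{sec:solve} and the top part of
Figure~\ref{fig:universe} are taken from Coquand~\cite{Coquand23}, who builds on
Hurkens~\cite{Hurkens95} and Reynolds~\cite{Reynolds84}.

Degeneracy results are known for stronger calculi. Pitts and Taylor~\cite{PT89}
prove that a universal type together with extensional equality types identifies
all terms of each type. Coquand's paradox of trees~\cite{Coquand92} combines
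Type:Type with W-types, and it is known to yield a fixed-point combinator. Both
rely on additional type formers. Theorems~\ref{thm:collapse} and~\ref{thm:fix}
add only constants and equations on a base type, which play no part in type
checking in $\Um$. Once fixed points are available, conflicts with other
structure are well understood~\cite{Lawvere69,HP90}.

In the untyped $\lambda$-calculus, Klop~\cite{Klop80} showed that non-left-linear
rules can destroy confluence. Plotkin and Simpson showed that a Mal'cev operator
is inconsistent. Selinger~\cite{Selinger03} reports this result and the case
$n=3$, and relates the operators $p_1,\dots,p_{n-1}$ to the existence of ordered
models. These arguments start from a fixed-point combinator, so they do not
transfer to $\Um$. Transfer in the other direction is immediate, by erasing
types. The positive results on combining $\beta$ with arbitrary confluent
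first-order rules assume normalization~\cite{BG94,Dougherty92}.

Our specifications are modeled on G\"odel's Dialectica
interpretation~\cite{Godel58}, in which a formula becomes a type of witnesses and
a quantifier-free test. To interpret contraction, G\"odel uses the decidability of
tests, and Diller and Nahm~\cite{DN74} use finite sets of challenges. Our tests
are undecidable equations. We use a context as a certificate, which can refer to
a hypothesis any number of times, and the difficulty moves from contraction to
transitivity. The pairing of each constructor with a term in
Figure~\ref{fig:universe} follows the parametricity translation of pure type
systems~\cite{BL11}. We replace its quantification over kinds by a
quantification over predicates on $V$, which keeps the construction inside
$\Um$.

\section{Conclusion}

We have shown that Type:Type, and already System $\mathrm{U}^-$, is not conservative over
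algebraic data types. Every $n$-permutable theory collapses, and no other
idempotent theory does. The proof needs no fixed-point combinator, because the
paradox itself solves every absorbing equation. The same method yields a
fixed-point combinator from an iterator and a terminating definition of
addition. Whether the pure calculi have one remains open. By the proof of
Theorem~\ref{thm:fix}, it would suffice to define a type with a successor, an
iterator and an operation $\oplus$ for which the two successor rules of
Section~\ref{sec:fix} hold by $\beta$-conversion on variables.

\begin{thebibliography}{99}
\bibitem{Barendregt92} H. Barendregt. Lambda calculi with types. In
  \emph{Handbook of Logic in Computer Science}, vol.~2. Oxford University Press, 1992.
\bibitem{BC06} G. Barthe and T. Coquand. Remarks on the equational theory of
  non-normalizing pure type systems. \emph{J. Funct. Program.} 16(2), 2006.
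\bibitem{BL11} J.-P. Bernardy and M. Lasson. Realizability and parametricity in
  pure type systems. In \emph{FoSSaCS}, 2011.
\bibitem{BG94} V. Breazu-Tannen and J. Gallier. Polymorphic rewriting conserves
  algebraic confluence. \emph{Inform. and Comput.} 114(1), 1994.
\bibitem{BM87a} V. Breazu-Tannen and A. R. Meyer. Computable values can be
  classical. In \emph{POPL}, 1987.
\bibitem{BM87b} V. Breazu-Tannen and A. R. Meyer. Polymorphism is conservative
  over simple types. In \emph{LICS}, 1987.
\bibitem{Coquand86} T. Coquand. An analysis of Girard's paradox. In \emph{LICS}, 1986.
\bibitem{Coquand92} T. Coquand. The paradox of trees in type theory.
  \emph{BIT} 32, 1992.
\bibitem{Coquand23} T. Coquand. A variation of Reynolds-Hurkens paradox.
  arXiv:2308.16726, 2023.
\bibitem{CH94} T. Coquand and H. Herbelin. A-translation and looping combinators
  in pure type systems. \emph{J. Funct. Program.} 4(1), 1994.
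\bibitem{DN74} J. Diller and W. Nahm. Eine Variante zur Dialectica-Interpretation
  der Heyting-Arithmetik endlicher Typen. \emph{Arch. Math. Logik Grundlag.} 16, 1974.
\bibitem{Dougherty92} D. Dougherty. Adding algebraic rewriting to the untyped
  lambda calculus. \emph{Inform. and Comput.} 101(2), 1992.
\bibitem{GV09} H. Geuvers and J. Verkoelen. On fixed point and looping
  combinators in type theory. Manuscript, 2009.
\bibitem{Girard72} J.-Y. Girard. \emph{Interpr\'etation fonctionnelle et
  \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}.
  Th\`ese d'\'Etat, Paris 7, 1972.
\bibitem{Godel58} K. G\"odel. \"Uber eine bisher noch nicht ben\"utzte
  Erweiterung des finiten Standpunktes. \emph{Dialectica} 12, 1958.
\bibitem{HM73} J. Hagemann and A. Mitschke. On $n$-permutable congruences.
  \emph{Algebra Universalis} 3, 1973.
\bibitem{Howe87} D. J. Howe. The computational behaviour of Girard's paradox.
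  In \emph{LICS}, 1987.
\bibitem{Hurkens95} A. Hurkens. A simplification of Girard's paradox.
  In \emph{TLCA}, 1995.
\bibitem{HP90} H. Huwig and A. Poign\'e. A note on inconsistencies caused by
  fixpoints in a cartesian closed category. \emph{Theoret. Comput. Sci.} 73, 1990.
\bibitem{Klop80} J. W. Klop. \emph{Combinatory Reduction Systems}.
  PhD thesis, Utrecht, 1980.
\bibitem{Lawvere69} F. W. Lawvere. Diagonal arguments and cartesian closed
  categories. In \emph{Lecture Notes in Math.} 92, 1969.
\bibitem{MR86} A. R. Meyer and M. B. Reinhold. `Type' is not a type.
  In \emph{POPL}, 1986.
\bibitem{PT89} A. M. Pitts and P. Taylor. A note on Russell's paradox in locally
  cartesian closed categories. \emph{Studia Logica} 48, 1989.
\bibitem{Reinhold89} M. B. Reinhold. Typechecking is undecidable when `type' is a
  type. Technical Report MIT/LCS/TR-458, 1989.
\bibitem{Reynolds84} J. C. Reynolds. Polymorphism is not set-theoretic. In
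  \emph{Semantics of Data Types}, 1984.
\bibitem{Scott76} D. Scott. Data types as lattices. \emph{SIAM J. Comput.} 5(3), 1976.
\bibitem{Selinger03} P. Selinger. Order-incompleteness and finite lambda
  reduction models. \emph{Theoret. Comput. Sci.} 309, 2003.
\bibitem{VW14} M. Valeriote and R. Willard. Idempotent $n$-permutable varieties.
  \emph{Bull. London Math. Soc.} 46, 2014.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:unfold}}
\label{app:unfold}

\emph{Constructors.} The kind $V$ is formed with the rule $(\triangle,\square)$.
In $\intro\,u$ we have $a : T\,\kappa \to \kappa$ and $p : \kappa \to P$. In
$\match\,x$, the argument
$b \defeq \lambda v\,p.\,v\,(\lambda u.\,p\,(\intro\,u))$ has kind
$T\,(T\,V) \to T\,V$. Since $x\,(T\,V)\,b$ is $\match\,x$, we obtain
\begin{equation}
\label{eq:constr}
  \match\,(\intro\,u)\,p
  =_\beta b\,(\lambda p'.\,u\,(\lambda x.\,p'\,(\match\,x)))\,p
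  =_\beta u\,(\lambda x.\,p\,(\intro\,(\match\,x)))
  =_\beta u\,(p\circ\delta).
\end{equation}

\emph{Types of the terms.} The types $\Pred_Q\,p$, $\Fam_Q\,u$ and $G\,x$ use
only the rules $(*,*)$ and $(\square,*)$.
\begin{itemize}
\item In $\intro^\bullet\,u\,u^\bullet$ we have $j : \Pred_Q\,p$ and
  $x^\bullet\,Q\,a : Q\,x$. The innermost abstraction thus has type
  $\Pred_G\,p$, and the second argument of $a$ has type $\Fam_Q\,u$. The body has
  type $Q\,(\intro\,u)$, as required.
\item In $a_0\,u\,v$ we have $p^\bullet : \Pred_G\,p$ and $y : Q_0\,x$, that is,
  $y : \Fam_G\,(\match\,x)$. Hence
  $\intro^\bullet\,(\match\,x)\,y : G\,(\delta\,x)$, and the inner abstraction has
  type $\Pred_{Q_0}\,(p\circ\delta)$. The body has type
  $\Tst\,(u\,(p\circ\delta))$, which is $\Tst\,(\match\,(\intro\,u)\,p)$
  by~\eqref{eq:constr}. So $a_0\,u\,v : Q_0\,(\intro\,u)$.
\item It follows that $x^\bullet\,Q_0\,a_0$ has type $Q_0\,x$, which is
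  $\Fam_G\,(\match\,x)$.
\end{itemize}

\emph{The equations.} The constructor component of the first equation
is~\eqref{eq:constr}. For the term component we compute
\begin{align*}
  &\match^\bullet\,(\intro\,u)\,(\intro^\bullet\,u\,u^\bullet)\,p\,p^\bullet\\
  &\quad=_\beta a_0\,u\,\big(\lambda p'\,j.\;u^\bullet\,p'\,
     (\lambda x\,x^\bullet.\,j\,x\,(\match^\bullet\,x\,x^\bullet))\big)\,p\,p^\bullet\\
  &\quad=_\beta u^\bullet\,(p\circ\delta)\,\big(\lambda x\,x^\bullet.\;
     p^\bullet\,(\delta\,x)\,(\intro^\bullet\,(\match\,x)\,
     (\match^\bullet\,x\,x^\bullet))\big).
\end{align*}
The last argument is the term component of $\bp\circ\delta$, with the same
annotations $x : V$ and $x^\bullet : G\,x$. The result is therefore the term
component of $\bu\,(\bp\circ\delta)$. The second equation is the instance
$\bu = \match\,\bx$ of the first. \qed

\end{document}
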